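\documentclass{article}
\usepackage{amsfonts, amsmath, amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\To}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\An}{\mathbb{A}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title{Sutured Floer homology as a string homology, for every surface with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mathews and Schoenfeld identified the string homology of an alternating marked disc with the sutured Floer homology of a solid torus. We extend this to every alternating marked surface $(\Sigma,F)$. We show that $SFH(\Sigma \times S^1, F \times S^1)$ is a canonical direct summand of string homology, namely the part spanned by diagrams without crossings. It is also the entire homology of a ``reduced'' string complex, graded by a version of Arnold's invariant $J^+$. The complementary summand is infinite-dimensional unless $\Sigma$ is a disc. We compute it for annuli, settling the case left open by Mathews. On every surface we also determine the ``infinity'' version of string homology from the ``hat'' version.
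\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns a chain complex made of curves on a surface, and the question of how much of its homology is sutured Floer homology.

\subsection{Resolving crossings on a general surface}

Let $\Sigma$ be a compact connected oriented surface, and $F$ a set of signed points meeting every component of $\partial \Sigma \neq \emptyset$. A \emph{string diagram} is a collection of oriented immersed arcs and closed curves with boundary $F$. Mathews and Schoenfeld \cite{MS} formed two chain complexes over $\Z_2$ from string diagrams, with a differential that sums over the resolutions of single crossings. Their homologies are written $\widehat{HS}(\Sigma,F)$ and $HS^\infty(\Sigma,F)$.

They proposed that homology vanishes unless the signs of $F$ alternate, that it is otherwise spanned by sets of sutures, and that sutures satisfy only the bypass relation. Their main theorem proves this for the disc: $\widehat{HS}(D^2,F)$ is the space
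\[
V(\Sigma,F) = \frac{\Z_2 \langle \text{sets of sutures without contractible loops} \rangle}{\text{bypass relation}}
\]
for $\Sigma = D^2$, and $HS^\infty(D^2,F) \cong \Z_2[U,U^{-1}] \otimes \widehat{HS}(D^2,F)$.

The only later computations we know of are those of Mathews \cite{M14} for annuli. There sutures no longer span. He reduced the calculation for annuli to one unresolved case, with two marked points on each boundary circle, and in that case constructed a surjection of $\widehat{HS}$ onto $\Z_2^4$. He suggested that in general some subspace or quotient of $\widehat{HS}(\Sigma,F)$ might be $V(\Sigma,F)$.

We prove that it is both. We also find a complex with exactly the homology proposed in \cite{MS}. This \emph{reduced} complex is generated by the diagrams which are homologous to sutures and whose closed curves are primitive and distinct. Its differential keeps the resolutions which lower a certain index by exactly one.

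\begin{thm}
\label{thm:rough}
Let $\Sigma$ be any surface as above and let $F$ be alternating.
\begin{enumerate}
\item The diagrams without crossings span a canonical direct summand of $\widehat{HS}(\Sigma,F)$, isomorphic to $V(\Sigma,F)$.
\item The homology of the reduced complex is $V(\Sigma,F)$.
\end{enumerate}
\end{thm}

The remaining statements of \cite{MS} extend unchanged.

\begin{thm}
\label{thm:infty}
For every marked surface, $HS^\infty(\Sigma,F) \cong \Z_2[U,U^{-1}] \otimes \widehat{HS}(\Sigma,F)$ as $\Z_2[U,U^{-1}]$-modules. Both sides vanish if $F$ is not alternating.
\end{thm}

The vanishing is proved in \cite{MS} when two adjacent points have the same sign, and in \cite{M14} for annuli. We add the case of a boundary component with a single marked point.

The complement of $V(\Sigma,F)$ in $\widehat{HS}(\Sigma,F)$ turns out to be infinite-dimensional for every surface other than the disc. We compute it in the unresolved annulus case. We do not compute it when $\chi(\Sigma)<0$.

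\subsection{Relations with Floer theory}

By work of Honda--Kazez--Mati\'c \cite{HKM} and Mathews \cite{M12}, $V(\Sigma,F)$ is the sutured Floer homology \cite{Ju} of $(\Sigma \times S^1, F \times S^1)$. So theorem \ref{thm:rough} expresses this group as a string homology for every $\Sigma$.

The motivation in \cite{MS} came from the embedded contact homology ($ECH$) of the unit cotangent bundle of $\Sigma$, whose Reeb orbits are geodesics. In $ECH$, hyperbolic orbits may only occur with multiplicity one, and the differential counts curves of $ECH$ index one \cite{Hu}. The reduced complex imitates these two rules, with an index modelled on Viro's formula \cite{Vi} for Arnold's $J^+$. This is only motivation: we count no holomorphic curves. Related constructions for flows, which resolve closed orbits along pairs of pants, are due to Alfieri--Tsang \cite{AT} and to Zung (as described in \cite{AT}).

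Several other ideas are borrowed. The projection onto $V(\Sigma,F)$ is Kauffman's state sum \cite{Ka} mod $2$. We describe crossings by the linked pairs of Cohen--Lustig \cite{CL} and Chas \cite{Ch}. The cancellation in section \ref{sec:cancel} is a chain-level relative of the Lyndon word identity used by Foata--Zeilberger \cite{FZ}. The crossed wires argument comes from \cite{MS}, and the comparison with a disc appears for annuli in \cite{M14}.

Section \ref{sec:diagrams} recalls definitions and cuts $\Sigma$ into a disc. Section \ref{sec:complex} defines the reduced complex and states the main theorems precisely, and section \ref{sec:properties} shows that this complex is well defined. Section \ref{sec:nonalt} treats non-alternating markings. Section \ref{sec:state} constructs the projection, and section \ref{sec:computation} computes reduced homology. Sections \ref{sec:annuli} and \ref{sec:spin} deal with annuli and with $HS^\infty$.

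\section{String diagrams}
\label{sec:diagrams}

\subsection{Markings, diagrams and sutures}

A \emph{marking} $F$ consists of $n$ ``in'' and $n$ ``out'' points of $\partial \Sigma$, with at least one point on each component. A \emph{string diagram} $D$ is a generically immersed compact oriented $1$-manifold whose arcs run from the in-points to the out-points. Its components are \emph{strings}. We write $D$ for a particular diagram and $s$ for a homotopy class relative to $F$.

The $\Z_2$-vector space $\widehat{CS}(\Sigma,F)$ is spanned by the homotopy classes, those with a contractible closed string being set to zero. Let $r_x D$ be the oriented resolution of $D$ at a crossing $x$. Then $\partial D = \sum_x r_x D$ is a well-defined differential \cite{MS}, with homology $\widehat{HS}(\Sigma,F)$.

Except in sections \ref{sec:nonalt} and \ref{sec:spin}, $F$ is \emph{alternating}: in-points and out-points alternate around each boundary circle. The arcs of $\partial \Sigma \setminus F$ then fall into two families, $C_+$ to the left of the strings at their ends and $C_-$ to the right. A \emph{set of sutures} is a diagram without crossings, in which each complementary region lies to the left of all the strands bounding it or to the right of all of them.

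A \emph{bypass triple} is three sets of sutures which agree outside a disc, and inside it consist of three parallel arcs in each of the three possible directions. Filling that disc instead with three pairwise crossing arcs gives a \emph{crossed wires} diagram $Y$, and $\partial Y$ is the sum of the triple \cite{MS}. Let $\widehat{CS}_{sut} \subset \widehat{CS}$ be the span of the sets of sutures. Then $V(\Sigma,F)$ is its quotient by the sums of bypass triples. Our one input from Floer theory is the following.

\begin{thm}[{\cite{HKM, M12}; see the introduction of \cite{MS}}]
\label{thm:known}
Sending a set of sutures to its contact element gives an isomorphism $V(\Sigma,F) \cong SFH(\Sigma \times S^1, F \times S^1; \Z_2)$. These spaces have dimension $2^{n - \chi(\Sigma)}$.
\end{thm}

With $C_+$ oriented as $\partial\Sigma$, the chain $D + C_+$ is a cycle. Write $h(D) \in H_1(\Sigma;\Z)$ for its class. It vanishes for sets of sutures and is preserved by $\partial$, so $\widehat{HS}$ is a direct sum of subspaces $\widehat{HS}_h$.

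\subsection{Unobstructed diagrams}

Homotopic diagrams are related by isotopies and string Reidemeister moves of types I, II and III. A bigon, or a type II move, is \emph{parallel} or \emph{antiparallel} according to the directions of its two strands.

We use two standard facts about embedded arcs in a disc (see e.g.\ \cite{HS}). First, type III moves and crossing-removing type II moves suffice to make any two arcs cross at most once. Second, any two such arrangements which pair the endpoints in the same way are related by type III moves.

\begin{defn}
A diagram is \emph{unobstructed} if it has no contractible closed string and every string lifts to an embedded arc or line in the universal cover.
\end{defn}

Type III moves and crossing-removing type II moves preserve this property.

\subsection{Cutting into a disc}

Choose $1-\chi(\Sigma)$ disjoint arcs $\alpha_i$, each joining $C_+$ to $C_-$, which cut $\Sigma$ into a disc $\Delta$. To find them, take a non-separating arc and slide its ends into $C_+$ and $C_-$. Mark a point on it and cut along it. The result is again an alternating marked surface, so we can repeat. We end with an alternating disc $(\Delta, F_m)$ having $2m$ marked points, where $m = n+1-\chi(\Sigma)$. Write $g$ for the operation of gluing a diagram on $\Delta$ back up.

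The \emph{sides} of $\Delta$ are the two copies of each $\alpha_i$, and the points of $F$. A diagram on $\Sigma$ is \emph{normal} if it is cut into embedded \emph{chords} of $\Delta$, each joining two different sides, and any two crossing at most once. Even without the last condition such a diagram is unobstructed, because its lifts never return to a copy of $\Delta$.

\begin{lem}
\label{lem:normal}
An unobstructed diagram can be made normal by isotopies, type III moves and crossing-removing type II moves.
\end{lem}

\begin{proof}
Its pieces in $\Delta$ are embedded arcs, so we can make any two cross at most once. If some piece has both ends on one side, take an innermost such piece. Every strand entering the half-disc that it cuts off runs from the side to the piece. Pushing the half-disc across the side therefore removes two intersections with the $\alpha_i$. Repeat.
\end{proof}

Define \emph{basic} diagrams on $(\Delta,F_m)$ recursively. For $m=1$ the single chord is basic. For $m \geq 2$, fix three consecutive marked points $f_{-1}, f_0, f_1$. A basic diagram joins $f_0$ to $f_{-1}$ or to $f_1$ by a short chord, and is basic on the remaining points. There are $2^{m-1}$ of them; they are the diagrams $v_w$ of \cite{MS}. Call a bypass triple \emph{good} if its crossed wires diagram is unobstructed.

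\begin{lem}
\label{lem:basis}
The glued basic diagrams form a basis of $V(\Sigma,F)$, so $g \colon V(\Delta,F_m) \to V(\Sigma,F)$ is an isomorphism. The good triples generate all bypass relations.
\end{lem}

\begin{proof}
We show that the glued basic diagrams span $\widehat{CS}_{sut}$ modulo good triples. Both claims then follow, since $\dim V(\Sigma,F) = 2^{m-1}$.

Put a set of sutures in normal position. It meets each $\alpha_i$ an odd number of times. If this number is at least three, take a disc next to $\alpha_i$ containing three consecutive strands. The resulting triple is good, and its other two members are zero or can be isotoped to have fewer intersections with the arcs. So we may assume each $\alpha_i$ is met once.

If now $f_0$ is joined to neither of $f_{\pm 1}$, then the chords at these three points are distinct. They give a good triple whose other members join $f_0$ to $f_{-1}$ and to $f_1$. Continue with the remaining points.
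\end{proof}

\section{The reduced string complex}
\label{sec:complex}

\subsection{The index}

Suppose $h(D)=0$. Then the regions of $D$ have a unique numbering by integers which is $1$ along $C_+$, is $0$ along $C_-$, and increases by one from the right of each strand to its left. Resolving a crossing merges two regions with the same number. Resolve all the crossings, and let $\chi_j$ be the Euler characteristic of the union of the regions numbered $j$. Put
\[
J(D) = \#\{\text{crossings of } D\} - \sum_j j(j-1)\chi_j, \qquad e(D) = \sum_j (2j-1)\chi_j.
\]
Thus $J(r_x D) = J(D)-1$ and $e(r_x D) = e(D)$. A set of sutures has $J=0$, and $e$ is its Euler class.

\begin{defn}
Let $s$ be a nonzero homotopy class with $h(s)=0$. Its \emph{index} $J(s)$ is the least value of $J(D)$ over its unobstructed representatives $D$. Its \emph{Euler class} is $e(D)$ for any such $D$.
\end{defn}

Lemma \ref{lem:geodesic} will show that both are well defined.

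\subsection{Definition of the complex}

\begin{defn}
A homotopy class is \emph{reduced} if its closed strings are primitive (not contractible and not proper powers), and no two are homotopic as oriented curves. The space $CS^\red(\Sigma,F)$ has as basis the reduced classes with $h=0$. For such a class $s$, let $\partial^\red s$ be the sum of the terms of $\partial s$ which are reduced and have index $J(s)-1$.
\end{defn}

No auxiliary choice enters this definition. We show in section \ref{sec:properties} that $\partial^\red$ is a differential, and write $HS^\red(\Sigma,F)$ for the homology.

\subsection{Statements of main theorems}

\begin{thm}
\label{thm:reduced}
For every alternating marked surface with $|F|=2n$,
\[
HS^\red(\Sigma,F) \cong V(\Sigma,F) \cong SFH(\Sigma \times S^1, F \times S^1) \cong (\Z_2 \oplus \Z_2)^{\otimes (n - \chi(\Sigma))}.
\]
The first isomorphism takes a set of sutures to its own homology class, or to zero if it is not reduced. It preserves Euler class, and all homology lies in index $0$.
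\end{thm}

\begin{thm}
\label{thm:summand}
Let $(\Sigma,F)$ be an alternating marked surface.
\begin{enumerate}
\item The natural map $V(\Sigma,F) \to \widehat{HS}(\Sigma,F)$ has a canonical left inverse. Its image contains the class of every diagram without crossings.
\item If $\Sigma$ is not a disc, this map has infinite-dimensional cokernel.
\end{enumerate}
\end{thm}

Let $\An$ be the annulus, and $F_{2p,2q}$ the alternating marking with $2p$ and $2q$ points on its boundary circles. Identify $H_1(\An)$ with $\Z$.

\begin{thm}
\label{thm:annulus}
The summand $\widehat{HS}_N(\An,F_{2,2})$ has a basis consisting of:
\begin{enumerate}
\item two classes for each finite set of odd integers, not containing $\pm 1$, with sum $N$;
\item one class for each pair of finite sets $I \subset \Z$ and $K \subset \Z \setminus \{0\}$ such that
\[
\Big| N - 4\sum_{j \in I} j - 4\sum_{j \in K} j \Big| < \Big| \#I - \#K - \frac12 \Big|.
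\]
\end{enumerate}
\end{thm}

The classes are described in section \ref{sec:annuli}. Mathews \cite{M14} proved that $\widehat{HS}(\An,F_{2p+2,2q+2}) \cong (\Z_2 \oplus \Z_2)^{\otimes(p+q)} \otimes \widehat{HS}(\An,F_{2,2})$, so this finishes the calculation for annuli.

\section{Properties of the reduced complex}
\label{sec:properties}

In this section all diagrams have $h=0$.

\subsection{Moves and the index}

\begin{lem}
\label{lem:moves}
Type III moves and antiparallel type II moves preserve $J(D)$. Removing a parallel bigon lowers it by $2$. All these moves preserve $e(D)$.
\end{lem}

\begin{proof}
A parallel type II move, or a type III move whose triangle is not cyclically oriented, does not change the fully resolved diagram. For the other moves, compute Euler characteristics inside the disc where the move occurs.

Creating an antiparallel bigon changes $(\chi_{j-1},\chi_j,\chi_{j+1})$ from $(0,2,1)$ to $(1,0,2)$, or from $(1,2,0)$ to $(2,0,1)$. The change is the second difference $(1,-2,1)$. So $e$ is unchanged, and $\sum j(j-1)\chi_j$ rises by $2$, as does the number of crossings.

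A cyclic type III move exchanges the values $(0,3,0,1)$ and $(1,0,3,0)$ of $(\chi_{j-1},\ldots,\chi_{j+2})$. This is a third difference, and changes neither sum.
\end{proof}

In a normal diagram, call a crossing \emph{shared} if its two chords begin on the same side or end on the same side. Let $P(D)$ be the number of shared crossings. The \emph{type} of a chord is the ordered pair of sides that it joins.

\begin{lem}
\label{lem:types}
For normal $D$, the number $J(D)-P(D)$ depends only on the number of chords of each type.
\end{lem}

\begin{proof}
It is unchanged by type III moves in $\Delta$. We check that it is unchanged by two further operations.

(a) Take two adjacent points on one side, both initial or both final, and exchange the chord ends there. The two chords cross in exactly one of the two diagrams, and that crossing can be drawn next to the side. It is shared, and resolving it gives the other diagram. So $J$ and $P$ change equally.

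(b) Take two adjacent, oppositely directed strands through $\alpha_i$ and pass them across each other. This is an antiparallel type II move creating a crossing on each side of $\alpha_i$. Absorb these crossings into $\Delta$ one at a time. Each is the first crossing on one of its chords and the last on the other. So if those chords already crossed, they now form an antiparallel bigon, which we remove. Hence $J$ is unchanged. So is $P$: one chord begins on the side where the other ends, so a crossing between them is not shared.

Using (b), we can arrange that along each $\alpha_i$ all strands of one direction precede those of the other. Using (a), we can then permute at will the initial points on each side, and likewise the final points. This relates any two diagrams with the same numbers of chords of each type.
\end{proof}

\subsection{Geodesic position}

Give the interior of $\Sigma$ a complete hyperbolic metric without cusps, with ideal boundary $\partial\Sigma$, and take the $\alpha_i$ to be geodesics. To put a nonzero class in \emph{geodesic position}, first replace each string by a geodesic. Closed strings covering the same geodesic, in either direction, are then placed in thin parallel bands along it. A $k$-fold cover is drawn in its band as a closed $k$-strand braid with $k-1$ crossings. Finally we perturb to general position. The result is normal. Its crossings are the \emph{braid} crossings just described and \emph{transverse} crossings, which come from transverse intersections of geodesics.

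\begin{lem}
\label{lem:geodesic}
Among the unobstructed representatives of a class, $e$ is constant, and $J$ is minimised by every normal representative minimising $P$. These include the representatives in geodesic position.
\end{lem}

\begin{proof}
By lemmas \ref{lem:normal} and \ref{lem:moves} we need only consider normal representatives. Their strings cross the $\alpha_i$ in the same sequences, so they have the same chord types. They differ by reordering points along the $\alpha_i$, hence by moves of types II and III. So $e$ is constant, and by lemma \ref{lem:types} so is $J-P$.

Now $P$ counts, up to deck transformations, the crossings between pairs of lifts which pass through some lift of an $\alpha_i$ in the same direction. If two such lifts have different ends, the parity of their number of crossings is fixed, and in geodesic position they cross at most once. As for lifts with the same ends, a $k$-fold cover of a primitive curve forms a connected closed $k$-strand braid in the corresponding annular cover. It therefore contributes at least $k-1$ crossings. Geodesic position attains all these bounds.
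\end{proof}

In particular the class of a set of sutures has index $0$, since it can be isotoped to a normal diagram with $P=0$.

\begin{lem}
\label{lem:resolve}
If $D$ is in geodesic position, each $r_x D$ is unobstructed.
\end{lem}

\begin{proof}
Resolving a braid crossing gives a diagram in geodesic position. Suppose $x$ is transverse. Up to a small perturbation, each new string is a broken geodesic, with either one corner or two corners of opposite turning angles.

An open string with one corner lifts to two rays from a point, which is embedded. A closed string with one corner lifts to the union of the translates of a segment $[\tilde x, \tau \tilde x]$ under a hyperbolic isometry $\tau$. This union projects strictly monotonically to the axis of $\tau$, so is embedded.

For a string with two corners, draw the line bisecting the angle at each corner of a lift. Consecutive bisectors make equal alternate angles with the segment between them, so they are disjoint. The lift crosses each bisector at its corner. Its segments therefore lie in successive disjoint regions, and it is embedded.
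\end{proof}

\subsection{Well-definition}

\begin{prop}
\label{prop:drop}
Every term of $\partial s$ has the Euler class of $s$ and index at most $J(s)-1$. If $s$ is not reduced, every reduced term of $\partial s$ has index at most $J(s)-3$.
\end{prop}

\begin{proof}
Compute $\partial s$ from a diagram $D$ in geodesic position. The first statement follows from lemmas \ref{lem:geodesic} and \ref{lem:resolve}.

Suppose some closed string is a $k$-fold cover with $k \geq 2$, and $r_x D$ is reduced. Then $x$ lies on this string. It is not one of its braid crossings, since these split it into two positive powers of one curve. So at $x$ a strand $\rho$ passes transversely through the $k$ strands of the braid. Number them in the order in which $\rho$ meets them.

The class of $r_x D$ depends only on the two parameter values of $x$ on the underlying geodesic strings. We may rotate the parametrisation of the closed braid by any multiple of $1/k$, and place its crossings where we like. So we may assume that $x$ lies on strand $2$, and that strands $1$ and $2$ cross immediately after meeting $\rho$. In $r_x D$, the strand $\rho$ crosses strand $1$, turns onto strand $2$, and crosses strand $1$ again. This is an empty parallel bigon. Removing it gives an unobstructed diagram with $J = J(s)-3$.

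Otherwise all closed strings are primitive, and two are parallel copies of one curve. A reduced term must come from a crossing on one of these. Exchanging the two copies pairs off such crossings, and paired crossings have homotopic resolutions. So $\partial s$ has no reduced terms.
\end{proof}

Let $\partial_1$ be the part of $\partial$ which lowers index by exactly one. By the proposition, $\partial_1^2$ is the part of $\partial^2$ lowering index by two, so it vanishes. Moreover $\partial_1$ preserves the span of the non-reduced classes. The quotient by this span is $(CS^\red, \partial^\red)$, which is therefore a chain complex, graded by index and by Euler class.

\section{Non-alternating case}
\label{sec:nonalt}

We show that $\widehat{HS}(\Sigma,F)=0$ when $F$ is not alternating. If two distinct adjacent points have the same label, the switching operation of \cite{MS} is a contracting homotopy.

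Otherwise some boundary circle carries exactly one marked point. Let $L$ add to a diagram a closed string parallel and very close to that circle. This creates one crossing. Resolving it applies a Dehn twist $T$ about the circle to the original diagram, so $\partial L + L \partial = T$. Thus $T$ is a chain map which is both null-homotopic and invertible, and the homology is zero.

\section{The state sum}
\label{sec:state}

\subsection{Definition}

Suppose $h(D)$ is divisible by $2$. Then the regions of $D$ have a checkerboard colouring, black along $C_+$ and white along $C_-$. Forget orientations and smooth each crossing in either of the two ways. Each resulting state, oriented with black on its left, is a set of sutures. Let $\langle D \rangle \in V(\Sigma,F)$ be the sum of all the states.

This is the Kauffman bracket at $A=1$, reduced mod $2$, so that a contractible loop has value $0$ and a curl has value $1$. It therefore depends only on the homotopy class of the unoriented diagram, and vanishes if there is a contractible closed string.

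On a disc with marked points $1,\ldots,2l$ in order, an unoriented diagram without closed strings is, up to homotopy, a matching $M$. Attaching a collar which permutes the endpoints, and expanding it in states, takes bypass relations to sums of bypass relations. So there are operators $t_{ij}$ on $V(D^2,F_l)$ with $t_{ij}\langle M \rangle = \langle (ij) M \rangle$, and they define an action of the symmetric group.

\begin{lem}
\label{lem:additive}
There are operators $\gamma_i$ on $V(D^2,F_l)$ such that $t_{ij} = \gamma_i + \gamma_j$ for all $i \neq j$.
\end{lem}

\begin{proof}
We have $t_{i,i+1} = 1+E_i$, where $E_i$ is the Temperley--Lieb cup and cap. Here $E_i^2=0$ and $E_1E_2E_1=E_1$, and the bypass relation reads $1+E_1E_2+E_2E_1=0$. Hence
\[
t_{13} = (1+E_1)(1+E_2)(1+E_1) = E_1+E_2 = t_{12}+t_{23}.
\]
By conjugation, $t_{ik} = t_{ij}+t_{jk}$ for all distinct $i,j,k$. Take $\gamma_1=0$ and $\gamma_i=t_{1i}$ for $i>1$.
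\end{proof}

\subsection{The state sum vanishes on boundaries}

\begin{prop}
\label{prop:state}
If $h(D) \in 4H_1(\Sigma;\Z)$, then $\langle \partial D \rangle = 0$.
\end{prop}

\begin{proof}
We may assume $D$ is normal. It cuts open to a matching $M$ of points $1,\ldots,2l$ on $\partial\Delta$. The checkerboard colouring gives these points an alternating marking $F_l$, and there is a gluing map $g \colon V(\Delta,F_l) \to V(\Sigma,F)$. Call a point \emph{wrong} if the direction of $D$ there disagrees with this marking, and let $W$ be the set of wrong points.

No point of $F$ is wrong. Each point of $D \cap \alpha_i$ gives one initial and one final point of $M$, and both or neither are wrong. Reversing the wrong strands through $\alpha_i$ changes the algebraic intersection number of $D$ with $\alpha_i$ to that of a set of sutures. Each reversal changes it by $\pm 2$, and by hypothesis the total change is divisible by $4$. So each $\alpha_i$ has an even number of wrong strands.

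Resolving a crossing between chords with initial points $i$ and $k$ gives the matching $(ik)M$, so contributes $(\gamma_i+\gamma_k)\langle M \rangle$ to $\langle \partial M \rangle$. The number of crossings on a chord from $i$ to $j$ has the parity of $|i-j|-1$. It is thus odd exactly when one of the two ends is wrong and the other is not. So, writing $[i \in W]$ for the indicator function,
\[
\langle \partial M \rangle = \sum_{\text{chords } i \to j} \big( [i \in W] + [j \in W] \big) \gamma_i \langle M \rangle .
\]
For a chord $i \to j$ we have $(ij)M=M$, so $\gamma_i \langle M \rangle = (\gamma_j+1)\langle M \rangle$. The number of wrong final points is even. Therefore
\[
\langle \partial M \rangle = \sum_{i \in W} \gamma_i \langle M \rangle .
\]

Now pair off the wrong strands through each arc. A pair gives points $i,j$ on one copy of the arc and $i',j'$ on the other, and contributes $(t_{ij}+t_{i'j'})\langle M \rangle$. The matchings $(ij)M$ and $(i'j')M$ glue to homotopic unoriented diagrams. Hence $\langle \partial D \rangle = g\langle \partial M \rangle = 0$.
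\end{proof}

\begin{proof}[Proof of theorem \ref{thm:summand}]
By proposition \ref{prop:state}, the state sum defines a map $\widehat{HS}_h \to V(\Sigma,F)$ whenever $h$ is divisible by $4$. A set of sutures is its own only state. So the map for $h=0$, extended by zero on the other summands, is the required left inverse.

If a diagram without crossings is not a set of sutures, some region lies to the left of one strand and to the right of another. Bring these strands together through the region. They run in the same direction, so can be replaced by a crossing. The boundary of the new diagram is the old one. This proves the first part.

Now suppose $\Sigma$ is not a disc. The two points of $F_m$ on the copies of $\alpha_1$ have opposite labels, so some crossingless matching $M$ joins them. Any crossingless matching is nonzero in $V(\Delta,F_m)$. Indeed, capping off one end of an outermost chord with the next point along defines a map to $V(\Delta,F_{m-1})$ which takes it to a smaller crossingless matching, and we eventually reach the single chord. By lemma \ref{lem:basis}, $\Gamma = gM$ is nonzero in $V(\Sigma,F)$. It has a closed component $c$ meeting $\alpha_1$ once.

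For odd $k>0$, let $\Gamma_k$ be $\Gamma$ with $c$ replaced by its $k$-fold cover $c^k$. The resolutions of $c^k$ are $c^i \sqcup c^{k-i}$ for $0<i<k$. These cancel in pairs, so $\Gamma_k$ is a cycle.

In an annulus about $c$, let $z^j$ denote $j$ parallel copies of the core. The state sums $T_k$ of $c^k$ satisfy $T_0=0$, $T_1=z$ and $T_{k+1}=zT_k+T_{k-1}$. So $T_k \equiv z$ mod $z^3$ for odd $k$. Closing up $1+E_1E_2+E_2E_1=0$ around the annulus gives $z^3=0$. Hence $\langle \Gamma_k \rangle = \Gamma \neq 0$. As $h(\Gamma_k)=(k-1)[c]$, the cycles $\Gamma_5, \Gamma_9, \Gamma_{13}, \ldots$ give nonzero classes in distinct summands with $h \neq 0$.
\end{proof}

\section{Homology computation for the reduced complex}
\label{sec:computation}

We first treat the disc, and then show that the diagrams which do not come from $\Delta$ cancel.

\subsection{Base case}

\begin{lem}
\label{lem:disc}
The basic diagrams form a basis of $HS^\red(\Delta,F_m)$.
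\end{lem}

\begin{proof}
Take $\Delta$ round and draw diagrams with straight chords. By lemma \ref{lem:geodesic} these drawings compute the index. The case $m=1$ is clear.

For $m \geq 2$, the diagrams joining $f_0$ to $f_{\pm 1}$ span a subcomplex. It consists of two copies of $CS^\red(\Delta,F_{m-1})$, because a short chord only affects regions numbered $0$ and $1$. By induction it suffices to show that the quotient is acyclic.

Filter the quotient by the total length of the chords, measured after moving $f_{\pm 1}$ to $f_0$. Consider resolving a crossing. If at most one of the four endpoints involved is among $f_{-1},f_0,f_1$, length strictly drops. If $f_0$ and one of $f_{\pm 1}$ are involved, the result lies in the subcomplex. There remains only a crossing $x$ between the chords at $f_{-1}$ and $f_1$. The generators of the quotient fall into pairs $s,s'$, where $s$ has such a crossing and $s'$ is the class of its resolution. So it is enough to show $J(s')=J(s)-1$.

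Place the three points so close together that only their own chords meet the triangle $f_{-1}xf_1$. After resolving $x$, only the chord at $f_0$ and one of the two bent chords can cross twice. If they do, the crossings occur in the same order along both, starting from this part of the boundary. As $f_0$ and $f_{\pm 1}$ have opposite labels, the bigon is antiparallel. By lemma \ref{lem:moves}, straightening the resolved diagram does not change $J$.
\end{proof}

\subsection{Words}

A \emph{letter} is a point of $F$, or an arc $\alpha_i$ with a direction of crossing. Reading along a normal diagram gives a linear word for each open string and a cyclic word for each closed string, with no letter followed by its inverse. Giving these words is equivalent to giving the homotopy class. Chord types correspond to two-letter words.

A subword of a cyclic word may run round it several times, and is counted once for each starting position. To avoid end effects, prolong each linear word indefinitely in both directions by dummy letters, all different.

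For $k \geq 1$, let $G_k$ be the de Bruijn graph. Its vertices are the words of length $k$, and each word of length $k+1$ is an edge from its first $k$ letters to its last $k$ letters. A collection of words is the same thing as a collection of closed and bi-infinite paths in $G_k$. An occurrence of $aub$, with $a,b$ letters and $|u|=k$, is a passage through the vertex $u$.

Let $u$ be a nonempty word in the arcs. The letters which can precede $u$ correspond to sides of $\Delta$. Rank them from left to right, as seen by a strand travelling along $u$. Rank the letters which can follow $u$ in the same way. Two occurrences $aub$ and $a'ub'$ form a \emph{linked pair} of length $|u|$ if $a<a'$ and $b>b'$.

Let $\ell(s)$ be the number of non-dummy letters in $s$. Let $\lambda_0(s)$ be the sum, over all chords, of the Euclidean distance between the midpoints of the two sides joined. For $k \geq 1$ put
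\[
\lambda_k(s) = - \sum \operatorname{rank}(a) \operatorname{rank}(b),
\]
summed over the occurrences $aub$ with $|u|=k$ and no dummy letters.

\begin{lem}
\label{lem:words}
Let $s$ be reduced and in geodesic position. Its shared crossings correspond bijectively to its linked pairs. Resolving one of length $k$ reconnects the two passages in $G_k$. This preserves the number of occurrences of each word of length at most $k+1$, and lowers $\lambda_k$. Resolving any other crossing either lowers $\ell$, or preserves $\ell$ and lowers $\lambda_0$.
\end{lem}

\begin{proof}
Two lifts with a shared crossing run together through a maximal sequence $u$ of arcs, which is finite because $s$ is reduced. Two geodesics running together in this way cross exactly when they arrive and leave in opposite orders. This gives the bijection. The resolution exchanges their continuations, replacing the passages $aub$, $a'ub'$ by $aub'$, $a'ub$. The edges used in $G_k$ are unchanged, and $\lambda_k$ drops by the rearrangement inequality.

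At any other crossing there are two possibilities. If one chord begins on the side where the other ends, the resolution has a chord returning to that side, and $\ell$ drops. Otherwise the four sides are distinct. Then $\ell$ is preserved, and the diagonals of a convex quadrilateral are replaced by two opposite edges, so $\lambda_0$ drops.
\end{proof}

\subsection{Cancellation}
\label{sec:cancel}

For a generator $s$ of $CS^\red(\Sigma,F)$, let $r(s)$ be the greatest length of a subword occurring at least twice, or $0$ if there is none. It is finite. Otherwise two positions in the cyclic words would begin the same infinite word, and $s$ would not be reduced.

Since $h(s)=0$, the algebraic intersection number of $s$ with each $\alpha_i$ is $\pm 1$. So $r(s)=0$ exactly when $s$ crosses each $\alpha_i$ once, that is, when $s=gM$ for a (unique) generator $M$ on $(\Delta,F_m)$. The diagram $gM$ is normal with $P=0$, and gluing only affects regions numbered $0$ and $1$. Thus $g$ preserves index, and embeds $CS^\red(\Delta,F_m)$ as a subcomplex.

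\begin{prop}
\label{prop:acyclic}
The quotient $CS^\red(\Sigma,F)/g\,CS^\red(\Delta,F_m)$ is acyclic.
\end{prop}

\begin{proof}
Let $r=r(s) \geq 1$. Then $s$ uses each edge of $G_r$ at most once. Define the \emph{block} of $s$ to be the set of classes using exactly the same edges of $G_r$, once each. They have the same numbers of occurrences of all words of length at most $r+1$. So they all have $h=0$, are reduced, and have the same value of $r$.

Suppose $s$ passes $d_u$ times through the vertex $u$. A member of the block is given by an arbitrary bijection, at each $u$, from the used incoming edges to the used outgoing edges. By ranking these edges, we regard it as a permutation $\pi_u \in S_{d_u}$. Some $d_u$ is at least $2$.

Define the \emph{height} of the block to be the sequence $(\ell,\lambda_0,\ldots,\lambda_{r-1})$, which is constant on it. Order heights lexicographically, with a proper initial segment coming first. Only finitely many blocks lie below a given one.

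We claim that each term of $\partial^\red s$ in the quotient lies in the same block or in one of smaller height. For crossings which are not shared, this is immediate from lemma \ref{lem:words}. Resolving a linked pair of length $k<r$ preserves $\ell,\lambda_0,\ldots,\lambda_{k-1}$ and lowers $\lambda_k$. The result still has a repeated subword of length $k+1$, so $\lambda_k$ is an entry of its height, which is therefore smaller. The remaining linked pairs have length $r$. They are the inversions of the $\pi_u$, and resolving them stays within the block. This proves the claim, so it suffices to show that each block is acyclic.

The chord types, and the number of linked pairs of length less than $r$, are constant on a block. By lemmas \ref{lem:types} and \ref{lem:geodesic},
\[
J = \text{constant} + \sum_u \operatorname{inv}(\pi_u)
\]
there, where $\operatorname{inv}$ counts inversions. The block is therefore the tensor product of complexes $\mathcal{N}_{d_u}$. Here $\mathcal{N}_d$ has basis $S_d$, and its differential sums over the transpositions lowering $\operatorname{inv}$ by exactly one.

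This is the familiar nilCoxeter complex (see \cite{Kh}), and it is acyclic for $d \geq 2$. To see this, filter it by $-\sum_i \max(i,2)\pi(i)$. Undoing an inversion strictly lowers this number, unless the inversion is in positions $1,2$, in which case it lowers $\operatorname{inv}$ by exactly one. So the associated graded differential cancels all permutations in pairs.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:reduced}]
By lemma \ref{lem:disc} and proposition \ref{prop:acyclic}, the glued basic diagrams form a basis of $HS^\red(\Sigma,F)$. They have index $0$.

Consider the map $\widehat{CS}_{sut} \to HS^\red(\Sigma,F)$ in the statement, and a good triple whose sum $\partial Y$ is nonzero. The diagram $Y$ is unobstructed, and it has $J=1$: it has three crossings, and its full resolution has just one region not numbered $0$ or $1$, a disc numbered $2$ or $-1$. So its class has index at most $1$. The terms of $\partial Y$ have index $0$, so by proposition \ref{prop:drop} the index is exactly $1$ and $\partial Y = \partial_1 Y$. The triple therefore maps to a boundary in $CS^\red$.

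By lemma \ref{lem:basis}, the map descends to $V(\Sigma,F)$ and takes a basis to a basis. It clearly preserves Euler class. Theorem \ref{thm:known} gives the other isomorphisms.
\end{proof}

\section{Homology computation for annuli}
\label{sec:annuli}

We now prove theorem \ref{thm:annulus}. The description of the complex, the exterior algebra $\Lambda$, and the homology of the insular subcomplex go back to \cite{M14}. We derive them in the form we need. The new step is to diagonalise the connecting map.

\subsection{The complex}

Let $\An = (\mathbb{R}/\Z) \times [0,1]$, with in-points $(0,0)$, $(\frac12,1)$ and out-points $(\frac12,0)$, $(0,1)$. Label strings by their horizontal displacement. The closed strings are $x_k$ for integers $k \neq 0$. An \emph{insular} diagram has open strings $a_i$ on the bottom and $b_j$ on the top, with $i,j \in \Z+\frac12$. A \emph{traversing} diagram has an upward string $c^p$ and a downward string $d^q$, with $p,q \in \Z$. The class $h$ is the total displacement.

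Put $\sigma_t = \sum_i a_i b_{t-i}$, summed over the half-integers $i$ strictly between $0$ and $t$; thus $\sigma_0=0$. Reading off crossings in the universal cover gives
\[
\partial a_i = \sum_k a_{i-k}x_k, \qquad \partial b_i = \sum_k b_{i-k}x_k, \qquad \partial x_i = \sum_k x_{i-k}x_k,
\]
each summed over the integers $k$ strictly between $0$ and $i$. So $\partial x_{2k}=x_k^2$, and $\partial x_k=0$ for odd $k$. The strings of an insular diagram can be drawn disjointly, so there $\partial$ obeys the Leibniz rule. For a monomial $X$ in the $x_k$,
\[
\partial(c^pd^qX) = \sigma_{p+q}X + c^pd^q \Big( \partial X + \sum_k k(c^k+d^k) \frac{\partial X}{\partial x_k} \Big).
\]

Let $S$ be the algebra generated by the $x_k$ with $k$ even and the $x_k^2$ with $k$ odd. As a complex it is the Koszul complex on all the $x_k^2$, so its homology is $\Z_2$. The string complex is a differential $S$-module. It is free on the diagrams whose closed strings are odd and distinct. Filter it by the minimal crossing number of these basis diagrams. The associated graded complex is a sum of copies of $S$. Setting the generators of $S$ to zero is therefore a quasi-isomorphism.

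So from now on closed strings lie in $\Lambda = \Z_2[x_k : k \text{ odd}]/(x_k^2)$. The \emph{weight} $|X|$ of a monomial is the sum of its subscripts.

\subsection{Insular and traversing diagrams}

Let $A_\pm$ and $B_\pm$ be spanned by the $a_i$ and $b_i$ with $\pm i>0$. The insular subcomplex is the sum of the four complexes $A_\pm \otimes B_\pm \otimes \Lambda$. Let $\mu$ move the subscript of $a_i$ one step towards zero, killing $a_{\pm 1/2}$, and let $\nu$ do the same for $b_i$. These operators are surjective and locally nilpotent. In the next two paragraphs, sums are over odd $k>0$.

On $A_+ \otimes B_- \otimes \Lambda$ we have $\partial = \mu \sum \mu^{k-1}x_k + \nu \sum \nu^{k-1}x_{-k}$. The two sums can be taken as new variables in place of $x_1$ and $x_{-1}$. The homology is then $\ker\mu \otimes \ker\nu$ tensored with the algebra on the other variables. So it has basis $a_{1/2}b_{-1/2}X$, over monomials $X$ not involving $x_{\pm 1}$. With the corresponding classes $a_{-1/2}b_{1/2}X$, these form the first family in theorem \ref{thm:annulus}.

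On $A_+ \otimes B_+ \otimes \Lambda$ we have $\partial = (\mu+\nu)\theta$, where $\theta = \sum \frac{\mu^k+\nu^k}{\mu+\nu}x_k$ can be taken as a new variable in place of $x_1$. The operator $\mu+\nu$ is surjective, and its kernel has basis $\sigma_1,\sigma_2,\ldots$. So the homology has basis $\sigma_tX$, with $t>0$ and $X$ not involving $x_1$. On this kernel $\mu=\nu$ lowers $t$ by one and $\theta = \sum \mu^{k-1}x_k$. Multiples of $\theta$ are boundaries.

Fix $h=N$, and abbreviate $\sigma_{N-|X|}X$ to $X$. The homology of $A_+ \otimes B_+ \otimes \Lambda$ becomes the space $Q_+$ spanned by the monomials of weight less than $N$ not involving $x_1$. Define $\rho_+ \colon \Lambda \to Q_+$ by substituting
\[
x_1 \longmapsto x_3+x_5+x_7+\cdots
\]
and discarding monomials of weight at least $N$. By the previous paragraph, the class of $\sigma_{N-|X|}X$ is $\rho_+X$ for any monomial with $|X|<N$. Define $Q_-$ and $\rho_-$ symmetrically, using $x_{-1}$ and keeping weights greater than $N$.

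The quotient by the insular subcomplex is the Koszul complex over $\Z_2[c^{\pm 1},d^{\pm 1}]$ with $x_k \mapsto c^k+d^k$. For odd $k \neq 1$ the elements $y_k = x_k + \frac{c^k+d^k}{c+d}x_1$ are cycles, and the homology is the exterior algebra on them over $\Z_2[c^{\pm 1},d^{\pm 1}]/(c+d)$. Setting $c=d=1$ identifies its part with $h=N$ with the subalgebra $Z \subset \Lambda$ generated by the $x_k+x_1$. The connecting map is induced by $c^pd^qX \mapsto \sigma_{p+q}X$, so it is
\[
(\rho_+,\rho_-) \colon Z \To Q_+ \oplus Q_- .
\]
The rest of $\widehat{HS}_N$ is thus made up of the kernel and cokernel of this map.

\subsection{Building a basis}

For $j \in \Z$ put $u_j = x_{4j-1}+x_{4j+1}$. For $j \neq 0$ let $v_j$ be the sum of the $x_k$ over the odd $k$ between $0$ and $4j$. The sequence $u_0,v_1,u_1,v_2,\ldots$ introduces one new positive variable at a time, and $v_{-1},u_{-1},v_{-2},\ldots$ does the same on the negative side. So these elements form a basis for the sums of an even number of $x_k$. Hence the products $u_Iv_K = \prod_{j \in I}u_j \prod_{j \in K}v_j$ form a basis of $Z$.

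After the substitution defining $\rho_+$, the term of lowest weight in $u_j$ is $x_{4j-1}$, and that in $v_j$ is $x_{4j+1}$. Each variable other than $x_1$ occurs exactly once in this way. Put
\[
w = 4\sum_{j \in I} j + 4\sum_{j \in K} j, \qquad \delta = \#I - \#K.
\]
Then $u_Iv_K$ becomes a monomial of weight $w-\delta$ plus terms of higher weight, and each monomial not involving $x_1$ arises once. It follows that the elements $\rho_+(u_Iv_K)$ with $w-\delta<N$ form a basis of $Q_+$, and the others are zero.

After the substitution defining $\rho_-$, the term of highest weight in $u_j$ is $x_{4j+1}$, and that in $v_j$ is $x_{4j-1}$. So the elements $\rho_-(u_Iv_K)$ with $w+\delta>N$ form a basis of $Q_-$, and the others are zero.

The connecting map is therefore a direct sum, over pairs $(I,K)$, of diagonal maps from $\Z_2$ to $0$, $\Z_2$ or $\Z_2^2$. The pair contributes $u_Iv_K$ to the kernel if $|N-w| \leq -\delta$. It contributes $(\rho_+(u_Iv_K),0)$ to the cokernel if $|N-w|<\delta$. Otherwise it contributes nothing. One of these two conditions holds exactly when $|N-w|<|\delta-\frac12|$. This proves theorem \ref{thm:annulus}.

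\section{Surfaces with spin}
\label{sec:spin}

Let $F$ be any marking. The complex $CS^\infty(\Sigma,F)$ of \cite{MS} is spanned by all string diagrams, contractible strings included, up to \emph{spin homotopy}. This allows isotopies, moves of types II and III, and pairs of type I moves whose effects on winding number cancel.

Trivialise $T\Sigma$, and fix the directions of strings at $F$. The total winding number of a diagram, shifted by a constant, is then an integer. It is preserved by spin homotopy and by resolving crossings, so $CS^\infty$ is a direct sum of complexes $C_k$ over $k \in \Z$. Homotopic diagrams become spin homotopic after adding whirls to one of them \cite{MS}, so each homotopy class contains exactly one spin homotopy class of each winding number.

Let $\omega$ add an anticlockwise whirl, and let $o$ add a small anticlockwise circle. Both raise winding number by one. The map $\omega$ is bijective, and $U=\omega^2$ by definition. Resolving the crossing of a whirl splits off a circle, so
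\[
\partial o = o\partial, \qquad \partial\omega + \omega\partial = o.
\]
Let $p \colon CS^\infty \to \widehat{CS}$ be the natural chain map. It kills the diagrams with a contractible closed string, and $p\omega=p$. We have a short exact sequence of complexes
\[
0 \To C_0 \stackrel{o}{\To} C_1 \stackrel{p}{\To} \widehat{CS}(\Sigma,F) \To 0.
\]
As $o$ is null-homotopic, it gives an exact sequence
\[
0 \To H(C_1) \stackrel{p}{\To} \widehat{HS}(\Sigma,F) \To H(C_0) \To 0.
\]
If $y \in C_0$ is a cycle, then $py$ lifts to $\omega y \in C_1$, whose boundary is $oy$. So the connecting map sends $[py]$ to $[y]$. Hence $p \colon H(C_0) \oplus H(C_1) \to \widehat{HS}(\Sigma,F)$ is an isomorphism.

Finally, $U \colon C_k \to C_{k+2}$ is an isomorphism of complexes, so
\[
HS^\infty(\Sigma,F) = \bigoplus_{j \in \Z} U^j \big( H(C_0) \oplus H(C_1) \big) \cong \Z_2[U,U^{-1}] \otimes \widehat{HS}(\Sigma,F).
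\]
Together with section \ref{sec:nonalt}, this proves theorem \ref{thm:infty}.

\end{document}
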